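# Comparability of class well-orders implies elementary transfinite recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over Gödel–Bernays set theory with global choice, even without power set, elementary transfinite recursion (ETR) is equivalent to the statement that, of any two class well-orders, one embeds into the other. This settles the comparability problem of Hamkins and Woodin. We also answer their questions on forcing. Every set forcing preserves ETR, and ETR holds exactly when Cohen forcing adds no new class well-order types. However, a tame class forcing that adds no sets can destroy ETR.

## 1. Introduction

Let $\mathrm{GBC}^-$ be Gödel–Bernays set theory without power set, with global choice in the form of a bijection between $\mathrm{Ord}$ and $V$. Adding power set gives GBC.

For a class well-order $\Lambda$, the scheme $\mathrm{ETR}_\Lambda$ says that for each first-order $\varphi$ and class $Z$ there is $S\subseteq\Lambda\times V$ with
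$$S_\lambda=\{u:\varphi(u,S{\restriction}\lambda,Z)\}\qquad(\lambda\in\Lambda).$$
Here $S{\restriction}\lambda=\{(\mu,u)\in S:\mu<_\Lambda\lambda\}$. ETR asserts this for every $\Lambda$. It is the class analogue of $\mathrm{ATR}_0$.

### Previous results

In arithmetic, $\mathrm{ATR}_0$ is equivalent to comparability of well-orders (Friedman; see [Si, V.6.8]) and to weak comparability (Friedman and Hirst [FH]).

For classes, Hamkins and Woodin [HW, §3] proved (1)⇒(2)⇒(3)⇒(4) over $\mathrm{GBC}^-$ for the following statements.

1. ETR.
2. Every well-founded class relation has a continuous ranking: a map into a class well-order sending each point to the least element above the images of its predecessors.
3. Of any two class well-orders, one is isomorphic to an initial segment of the other.
4. Of any two class well-orders, one embeds into the other.

They asked whether any of these are equivalent, calling this "the main open question concerning comparability".

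They also asked whether forcing preserves ETR, and whether it can add new class well-order types ([HW, Questions 1 and 3]; see also [W, Question 1.36]). They showed that pretame forcing over a model of ETR preserves ETR and adds no new types, provided that the forcing is countably strategically closed or that open class determinacy holds. They left both questions open even for adding one Cohen real.

The closest recent result I know is that of Frittaion and Genovesi [FG]. Over a weak set theory, and without countability, they derive transfinite recursion from the existence of collapses, or bisimulations, for arbitrary well-founded trees. They note that the classical argument from comparability does not transfer. It uses the Kleene normal form and passes through $\Pi^1_1$ reduction, which for classes is strictly stronger than ETR.

### New results

**Theorem A.** Over $\mathrm{GBC}^-$, statements (1)–(4) are equivalent.

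A forcing is *Ord-cc* if all its antichains are sets. Every set forcing is Ord-cc.

**Theorem B.** Assume $\mathrm{GBC}^-$.

(i) If ETR holds, then after any Ord-cc forcing ETR still holds, and every class well-order is isomorphic to one from the ground model.

(ii) If ETR fails, then adding a Cohen real adds a class well-order that is not isomorphic to any from the ground model.

**Theorem C (ZFC).** Let $\kappa=\kappa^{<\kappa}$ be uncountable. There are a model $(H_\kappa,\mathcal X)\models\mathrm{GBC}^-+\mathrm{ETR}$ and a pretame forcing $\mathbb P\in\mathcal X$ such that every condition lies in a generic filter, and every generic extension

- has the same sets,
- has a class well-order longer than all those in $\mathcal X$, and
- fails ETR.

If $\kappa$ is inaccessible, these are models of GBC and $\mathbb P$ is tame.

### Method

The starting point is the idea by which Cordón-Franco, Fernández-Duque, Joosten and Lara-Martín derive $\mathrm{ATR}_0$ from transfinite reflection [CFJL, §6.2]. A statement about stage $\lambda$ of a recursion is decided in $\omega$-logic with an oracle, at a depth linear in $\lambda$. So the whole recursion can be read off one proof-theoretic object, and verified by an induction without set quantifiers.

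We use the Ord-branching analogue of the $\omega$-rule, with the recursion as oracle. In place of their provability class we use a proof search, which exists already in $\mathrm{GBC}^-$. The depth bound becomes a bound on the rank of the search (Lemma 4). We make the search well-founded by running it against a long clock. True claims then last as long as the clock, and false ones do not. A single embedding of well-orders takes over the role of the reflection principle. Using an embedding to bound witnesses is an idea from arithmetic [FH, Sh].

## 2. Preliminaries

Sections 2–4 take place in $\mathrm{GBC}^-$. Fix a bijection $F:\mathrm{Ord}\to V$. Write $\#u=F^{-1}(u)$, and $u\sqsubset v$ for $\#u<\#v$. We use the following standard facts.

- A class relation is well-founded iff it has no descending $\omega$-sequence.
- Induction along well-founded class relations holds for first-order formulas with class parameters. In particular, no class well-order embeds into a proper initial segment of itself.
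- Set-valued recursions along $\sqsubset$, or along well-founded set relations, can be carried out uniformly in parameters.

We write $L\hookrightarrow L'$ for an order embedding, and $L\cdot L'$ for $L'$ copies of $L$. The order $\mathrm{Ord}^L$ consists of the finite partial functions from $L$ to the nonzero ordinals. They are compared at the largest point of difference, with missing values read as $0$.

Call a set $M$ *closed* if it is transitive, has $\omega$ and all its own finite subsets as elements, and is closed under $F$, $\#$ and ordinal successor. Then $\alpha=M\cap\mathrm{Ord}$ is a limit ordinal and $M=F[\alpha]$. Given a set and finitely many class functions, an $\omega$-step recursion gives a closed $M$ that contains the set and is closed under the functions.

Let $P_M$ be the restriction of a relation $P$ to $M$. For a well-order $L$, let $|L|_M$ be the order type of $L_M$. A pair or finite sequence belongs to $M$ iff its entries do. Hence restriction commutes with finite sums, and
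$$\Big|\sum_{i\in\mathrm{Ord}}L_i\Big|_M=\sum_{i<\alpha}|L_i|_M,\qquad |L\cdot L'|_M=|L|_M\cdot|L'|_M,\qquad |\mathrm{Ord}^L|_M=\alpha^{|L|_M}.$$
These operations preserve class well-orders, since every $\omega$-sequence lies in a closed set.

### Kernels

Read $yEx$ as "$y$ attacks $x$". A set $s$ *attacks* $x$ if some member of $s$ does. A *kernel* of $E$ is a subclass $K$ of the underlying class such that
$$x\in K\iff\text{no }y\in K\text{ attacks }x.$$
A well-founded relation has at most one kernel, and a well-founded set relation has exactly one.

The next lemma is a form of the Gitman–Hamkins theorem that clopen determinacy implies ETR [GH].

**Lemma 1.** If every well-founded relation on $\mathrm{Ord}$ has a kernel, then ETR holds.

*Proof.* Using $F$, the hypothesis extends to relations on any class. Let $\Lambda$ and $\varphi(u,S,Z)$ be given, with set parameters absorbed into $Z$. Rewrite $\varphi$ so that it is built from formulas $v\in w$, $v=w$, $v\in Z$ and $v\notin S$ by the operations $\neg(\psi\vee\chi)$ and $\neg\exists v\,\psi$. Let $a_b$ be the assignment giving every variable of $\varphi$ the value $b$.

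Take one unattacked node $\top$, and a node $(\lambda,\psi,a)$ for each $\lambda\in\Lambda$, subformula $\psi$ and assignment $a$. The attackers of $(\lambda,\psi,a)$ are as follows.

- For $v\in w$, $v=w$ or $v\in Z$: none if the formula is true under $a$, and $\top$ otherwise.
- For $v\notin S$: the node $(\mu,\varphi,a_b)$ if $a(v)=(\mu,b)$ with $\mu<_\Lambda\lambda$, and none otherwise.
- For $\neg(\chi_0\vee\chi_1)$: the nodes $(\lambda,\chi_0,a)$ and $(\lambda,\chi_1,a)$.
- For $\neg\exists v\,\chi$: all nodes $(\lambda,\chi,a[v:=b])$.

Passing to an attacker other than $\top$ lowers $\lambda$, or keeps $\lambda$ and shortens $\psi$. So the relation is well-founded. Let $K$ be its kernel, and put $S=\{(\lambda,b):(\lambda,\varphi,a_b)\in K\}$.

By induction on the finitely many subformulas, $(\lambda,\psi,a)\in K$ iff $\psi$ holds of $a$, $S{\restriction}\lambda$ and $Z$. So $S$ solves the recursion. ∎

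### A padded Kleene–Brouwer order

Let $(P,\lhd)$ be well-founded. Let $P^*$ be the class of finite sequences $\langle(p_0,i_0),\dots,(p_{n-1},i_{n-1})\rangle$, including the empty one, with $p_k\in P$, $i_k\in\mathrm{Ord}$ and $p_{k+1}\lhd p_k$. Put $t<t'$ if $t$ properly extends $t'$, or if $t$ has the $\sqsubset$-smaller entry at the first difference.

A *simulation* of $P$ in a well-founded $(Q,\lhd)$ is a class $Z\subseteq P\times Q$ such that:

- every $p\in P$ has some $q$ with $pZq$;
- if $pZq$ and $p'\lhd p$, then $p'Zq'$ for some $q'\lhd q$.

**Lemma 2.**

(a) $P^*$ is a well-order, and there is $\pi:P\to P^*$ such that $p'\lhd p$ implies $\pi(p')<\pi(p)$.

(b) If $P$ has a simulation in $Q$, then $P^*\hookrightarrow Q^*$.

(c) Let $M$ be closed and $\alpha=M\cap\mathrm{Ord}$. If all ranks in $P_M$ are below $\rho$, then $|P^*|_M\le\alpha^{\rho+1}+1$.

*Proof.* (a) This is the usual Kleene–Brouwer argument, as in [HW, §3]. Along an infinite descending sequence in $P^*$, each coordinate in turn would become defined and constant. That would give a descending sequence in $P$.

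Let $\pi(p)$ be the least sequence ending in $(p,0)$. If $p'\lhd p$, then $\pi(p')\le\pi(p)^\frown(p',0)<\pi(p)$.

(b) For $t=\langle(p_k,i_k):k\le n\rangle\in P^*$, choose successively the $\sqsubset$-least $q_k$ with $p_kZq_k$ and, if $k>0$, with $q_k\lhd q_{k-1}$. Put $q(t)=q_n$.

Now fix any $t\in P^*$. By recursion along $\sqsubset$ on those $u$ with $t^\frown u\in P^*$, let $e_t(u)$ be the $\sqsubset$-least pair $(q(t^\frown u),j)$, with $j\in\mathrm{Ord}$, that lies $\sqsubset$-above all earlier values of $e_t$. It exists because the earlier values form a set. The definition is uniform in $t$.

The map $t\mapsto\langle e_{t\restriction k}(t(k)):k<\mathrm{length}(t)\rangle$ takes $P^*$ into $Q^*$. It preserves proper extension and the order at the first difference, so it is an embedding.

(c) For $t\in P^*\cap M$, let $r(t)$ be the rank in $P_M$ of its last $P$-coordinate, and let $r(\emptyset)=\rho$. We show by induction on $r(t)$ that the extensions of $t$ in $M$, including $t$, have order type at most $\alpha^{r(t)+1}+1$.

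These extensions form a sum of blocks, one for each immediate extension of $t$, followed by $t$ itself. Since $M=F[\alpha]$, the sum has length at most $\alpha$. Each block has type at most $\alpha^{r(t)}+1$. Finally,
$$(\alpha^{r(t)}+1)\cdot\alpha\le\alpha^{r(t)}\cdot2\cdot\alpha=\alpha^{r(t)+1}.\qquad∎$$

## 3. Proof of Theorem A

By Lemma 1 and the implications of [HW], it suffices to prove the following.

**Theorem 3** ($\mathrm{GBC}^-$). For every well-founded relation $E$ on $\mathrm{Ord}$ there are class well-orders $A$ and $B$, first-order definable from $E$ and $F$, such that:

(i) $B$ does not embed into $A$;

(ii) if $A$ embeds into $B$, then $E$ has a kernel.

### 3.1 The construction

Define the well-orders
$$\Gamma=E^*,\qquad\Theta=\mathrm{Ord}^{\,\mathrm{Ord}\cdot\Gamma+3},\qquad D=\Theta^*.$$

Let $Q$ be the class of pairs $(\xi,s)$, where $\xi\in\Theta$ and $s$ is a set of ordinals. Put $(\xi',s')\lhd(\xi,s)$ iff

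- $\xi'<_\Theta\xi$ and $s\subseteq s'$, and
- $s'$ attacks every ordinal $y<\#\xi'$ that attacks a member of $s$.

The first clause makes $Q$ well-founded.

This is the proof search. The set $s$ lists claims "$x$ is in the kernel", and $\xi$ is the clock. Each claim is the conjunction, over all attackers $y$ of $x$, of "some attacker of $y$ is in the kernel". Moving the clock down to $\xi'$ requires witnesses for all conjuncts with $y<\#\xi'$.

For ordinals $x,y$, let $Q_{x,y}$ be the restriction of $Q$ to those $(\xi,s)$ such that
$$yEx,\qquad y\in s,\qquad s\text{ attacks every }y'<y\text{ with }y'Ex.$$
These pairs claim that $y$ is the least attacker of $x$ in the kernel. Each $Q_{x,y}^*$ is a suborder of $Q^*$. Define
$$A_x=\sum_{y\in\mathrm{Ord}}Q_{x,y}^*\cdot y,\qquad A=\sum_{x\in\mathrm{Ord}}(A_x+1),\qquad B=D\cdot\mathrm{Ord}+1.$$

For each ordinal $\alpha$, let $K^\alpha\subseteq\alpha$ be the kernel of the set relation $E{\restriction}\alpha$.

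### 3.2 False claims are refuted at bounded depth

Fix the following class functions.

- The map $\pi:\mathrm{Ord}\to\Gamma$ given by Lemma 2(a) for $E$.
- An embedding $\Theta\hookrightarrow D$, given by Lemma 2(a).
- An embedding $Q^*\hookrightarrow D$. It exists by Lemma 2(b), since the projection $(\xi,s)\mapsto\xi$ is a simulation of $Q$ in $\Theta$.
- The map sending an ordinal $y$ to the order type $o(y)$ of the set $\{\eta\in\Theta:\#\eta\le y\}$ under $<_\Theta$.

Call a closed set $M$ *adequate* if it is closed under these four functions. For such $M$ write
$$\alpha=M\cap\mathrm{Ord},\qquad\gamma=|\Gamma|_M,\qquad\delta=|D|_M,$$
and let $r$ be the rank function of $E{\restriction}\alpha$. Closure under the first three functions gives
$$r(x)<\gamma\ \ (x<\alpha),\qquad\alpha^{\alpha\cdot\gamma+3}\le\delta,\qquad|Q^*|_M\le\delta.\tag{$*$}$$

**Lemma 4.** Let $M$ be adequate, and let $\mathrm{rk}$ denote rank in $Q_M$. If $(\xi,s)\in Q_M$ and $x\in s\setminus K^\alpha$, then
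$$\mathrm{rk}(\xi,s)<\alpha\cdot(r(x)+1)\le\alpha\cdot\gamma.$$

*Proof.* Note that $s\subseteq\alpha$, since $M$ is transitive. We use induction on $r(x)$.

As $x\notin K^\alpha$, we can fix $y\in K^\alpha$ with $yEx$. For $\xi\in\Theta$, let $c(\xi)$ be the order type of $\{\eta<_\Theta\xi:\#\eta\le y\}$. Then $c(\xi)\le o(y)<\alpha$. So it suffices to show, by a side induction along $\lhd$, that
$$\mathrm{rk}(\xi,s)\le\alpha\cdot r(x)+c(\xi)\quad\text{whenever }(\xi,s)\in Q_M\text{ and }x\in s.$$

Let $(\xi',s')\lhd(\xi,s)$ in $Q_M$. Then $x\in s'$.

*Case $\#\xi'\le y$.* Then $c(\xi')<c(\xi)$, and the side induction gives $\mathrm{rk}(\xi',s')<\alpha\cdot r(x)+c(\xi)$.

*Case $\#\xi'>y$.* Then some $z\in s'$ attacks $y$. We have $z<\alpha$, and $z\notin K^\alpha$ because $y\in K^\alpha$. Also $r(z)<r(y)<r(x)$. The main induction gives $\mathrm{rk}(\xi',s')<\alpha\cdot(r(z)+1)\le\alpha\cdot r(x)$.

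Thus every predecessor of $(\xi,s)$ has rank below $\alpha\cdot r(x)+c(\xi)$. ∎

### 3.3 Proof of Theorem 3(i)

Suppose $B\hookrightarrow A$. For $i\in\mathrm{Ord}$, let $x(i)$ be the index of the summand of $A$ that receives the first point of the $i$-th copy of $D$. This function is nondecreasing. It is bounded because $B$ has a last point. By replacement it is eventually constant, say with value $x$.

A tail of the copies of $D$ is isomorphic to $D\cdot\mathrm{Ord}$ and has no last point. So we obtain $g:D\cdot\mathrm{Ord}\hookrightarrow A_x$. Take an adequate $M$ containing $x$ and closed under $g$. Then
$$\delta\cdot\alpha\le|A_x|_M=\sum_{y<\alpha}|Q_{x,y}^*|_M\cdot y.\tag{$**$}$$

Let $y_0$ be the least attacker of $x$ in $K^\alpha$, or $0$ if there is none. Suppose that $(\xi,s)\in(Q_{x,y})_M$ and $s\subseteq K^\alpha$. Then $y$ is an attacker of $x$ in $K^\alpha$. Every smaller attacker of $x$ is attacked by $s$, so lies outside $K^\alpha$. Hence $y=y_0$.

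For $y\ne y_0$, Lemma 4 therefore shows that all ranks in $(Q_{x,y})_M$ are below $\alpha\cdot\gamma$. By Lemma 2(c), the $y$-th term in $(**)$ is at most
$$(\alpha^{\alpha\cdot\gamma+1}+1)\cdot\alpha\le\alpha^{\alpha\cdot\gamma+2}.$$

By $(*)$, the terms before $y_0$ sum to at most $\alpha^{\alpha\cdot\gamma+3}\le\delta$, and so do the terms after $y_0$. The term at $y_0$ is at most $\delta\cdot y_0$. Since $\alpha$ is a limit ordinal above $y_0$,
$$|A_x|_M\le\delta\cdot(1+y_0+1)<\delta\cdot\alpha.$$
This contradicts $(**)$. ∎

### 3.4 Proof of Theorem 3(ii)

Let $f:A\hookrightarrow B$. Since $A$ has no last point, $f$ maps into $D\cdot\mathrm{Ord}$. Put $h(x)=i+1$, where $f$ sends the last point of the summand $A_x+1$ into the $i$-th copy of $D$. Then
$$A_x\hookrightarrow D\cdot h(x).$$

Let $C$ be the unbounded class of ordinals closed under $h$, and define
$$K=\{x:x\in K^\alpha\text{ for all }\alpha\in C\text{ above }x\}.$$
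Call $x$ *stable* if the truth value of "$x\in K^\alpha$" is the same for all $\alpha\in C$ above $x$. Stability is first-order in $E$ and $h$.

*Observation.* If $w$ and all its attackers are stable, then $w\in K$ iff no member of $K$ attacks $w$.

Indeed, if $v,w\in K$ and $vEw$, then both lie in $K^\alpha$ for large $\alpha\in C$, which is impossible. If $w\notin K$, then $w\notin K^\alpha$ for some $\alpha\in C$ above $w$. So some $v\in K^\alpha$ attacks $w$, and $v\in K$ by stability.

It therefore suffices to show that every $x$ is stable. We use induction on $\pi(x)$. Suppose that all members of
$$U=\{w:\pi(w)<_\Gamma\pi(x)\}$$
are stable. The class $U$ contains the attackers of $x$ and of its own members. So the Observation applies throughout $U$. For $v\in U\setminus K$, let $z(v)\in K\cap U$ be the least attacker of $v$ in $K$.

If no member of $K$ attacks $x$, then by stability no member of $K^\alpha$ does, for any $\alpha\in C$ above $x$. Then $x$ belongs to all these $K^\alpha$ and is stable.

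Otherwise let $y$ be the least attacker of $x$ in $K$.

*Claim.* $y\le h(x)$.

Relate each $\xi\in\Theta$ to all pairs $(\xi,s)\in Q_{x,y}$ with $s\subseteq K\cap U$. We check that this is a simulation of $\Theta$ in $Q_{x,y}$.

First, every $\xi$ is related to $(\xi,s_0)$, where
$$s_0=\{y\}\cup\{z(y'):y'<y,\ y'Ex\}.$$

Next, suppose $\xi$ is related to $(\xi,s)$ and $\xi'<_\Theta\xi$. Every attacker of a member of $s$ lies in $U\setminus K$. By replacement,
$$s'=s\cup\{z(v):v<\#\xi'\text{ and }v\text{ attacks a member of }s\}$$
is a set. It is contained in $K\cap U$, the pair $(\xi',s')$ belongs to $Q_{x,y}$, and $(\xi',s')\lhd(\xi,s)$.

Lemma 2(b) now gives $D\hookrightarrow Q_{x,y}^*$. Hence
$$D\cdot y\hookrightarrow Q_{x,y}^*\cdot y\hookrightarrow A_x\hookrightarrow D\cdot h(x).$$
No well-order embeds into a proper initial segment of itself, so the Claim follows.

Now let $\alpha\in C$ be above $x$. Then $y\le h(x)<\alpha$, so $y\in K^\alpha$ and $x\notin K^\alpha$. Thus $x$ is stable. This proves Theorem 3 and Theorem A. ∎

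**Corollary 5.** Every model of $\mathrm{ZFC}+V{=}\mathrm{HOD}$ has two class well-orders, definable without parameters, such that no embedding in either direction is definable, even with parameters.

*Proof.* The definable classes satisfy GBC, and $F$ can be defined without parameters. Apply Theorem 3 to the relation that Lemma 1 associates with Tarski's recursion for satisfaction. A definable kernel would make satisfaction definable. ∎

## 4. Proof of Theorem B

A forcing is *pretame* if, for each set-indexed family $\langle D_i\rangle$ of dense classes and each $p$, there are $q\le p$ and a sequence of sets $d_i\subseteq D_i$, each predense below $q$. It is *tame* if it also preserves power set. Ord-cc forcing is pretame: choose a maximal antichain in each $D_i$ greedily along $\sqsubset$.

We use the following known facts about pretame forcing over $\mathrm{GBC}^-$.

- It preserves $\mathrm{GBC}^-$. For each first-order formula with class names, the forcing relation is a class and satisfies the truth lemma (see [HKS, HW]).
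- Ground-model well-orders remain well-orders [HW, §3].
- For each ground-model well-order $\Delta$, it preserves $\mathrm{ETR}_\Delta$ (Gitman and Hamkins; [HW, Main Theorem (2)]).

Also, $\mathrm{ETR}_\Delta$ suffices to compare $\Delta$ with any class well-order in the sense of (3): recursively send each point of $\Delta$ to the least unused point.

*Proof of (i).* Let $p$ force that $\dot L$ is a class well-order. We may assume that its field consists of ordinals. Consider the pairs $(q,\sigma)$ with $q\le p$ and $\sigma$ a set name, and put
$$(q',\sigma)\mathrel R(q,\tau)\iff q'=q\ \text{ and }\ q\Vdash\sigma<_{\dot L}\tau.$$
A descending sequence in $R$ would have a single condition $q$, and $q$ would force a descending sequence in $\dot L$. So $R$ is well-founded. Let $\pi$ be its ranking into $R^*$ from Lemma 2(a), and put $\Delta=R^*+1$.

Suppose some $q\le p$ forces $\dot f:\check\Delta\hookrightarrow\dot L$. Given $d\in\Delta$, take a maximal antichain $a$ among the conditions $r\le q$ that decide $\dot f(\check d)$, and let $\beta_r$ be the value decided by $r$. Since $a$ is a set,
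$$\sigma=\{(\check\beta,r):r\in a,\ \beta<\beta_r\}$$
is a set name, and $q\Vdash\sigma=\dot f(\check d)$.

Let $\sigma_d$ be the $\sqsubset$-least name with $q\Vdash\sigma_d=\dot f(\check d)$. Then $d\mapsto\pi(q,\sigma_d)$ embeds $R^*+1$ into $R^*$, which is impossible.

So in an extension by a generic containing $p$, the order $\Delta$ does not embed into $L$. Since $\mathrm{ETR}_\Delta$ holds there, $L$ is isomorphic to the segment of $\Delta$ below some point. That segment is a ground-model well-order. Recursion along it, and hence along $L$, is therefore available in the extension. ∎

*Proof of (ii).* By Theorem A there are class well-orders $L_0,L_1$, neither of which embeds into the other. Force with $2^{<\omega}$, let $\dot c$ name the generic real, and let $\dot L$ name $\sum_{n<\omega}L_{\dot c(n)}$.

Suppose $p$ forces $\dot f:\dot L\cong\check\Delta$ for a ground-model well-order $\Delta$. Put $I=\sum_{n<\mathrm{length}(p)}L_{p(n)}$. For $i<2$, the condition $p^\frown i$ forces that $\dot f$ maps $I+L_i$ onto an initial segment of $\Delta$.

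By induction along $I+L_i$, this condition decides every value of $\dot f$ on $I+L_i$. Indeed, once the earlier values are decided they form a ground-model class, and the next value must be the least point of $\Delta$ outside that class.

So the ground model has isomorphisms of $I+L_0$ and $I+L_1$ onto initial segments of $\Delta$. They agree on $I$, by induction. Hence $L_0$ and $L_1$ are isomorphic to initial segments of the same final segment of $\Delta$. Then one embeds into the other, a contradiction. ∎

## 5. Proof of Theorem C

Work in ZFC, and fix a bijection $F:\kappa\to H_\kappa$. Any family of subsets of $H_\kappa$ that contains $F$ and is closed under first-order definability with parameters gives a model of $\mathrm{GBC}^-$. Such a model is correct about well-foundedness, since $H_\kappa$ is closed under $\omega$-sequences.

We close under recursion in $\omega$ steps, much as in the minimal-model constructions of [W]. We then shoot a club along which the whole closure can be approximated. For a related use of reflection in class theory, see [Sa].

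### The ground model

For $Z\subseteq H_\kappa$, let $\Sigma_1(Z)$ be the family of subsets of $H_\kappa$ that are $\Sigma_1$-definable with parameters in $(H_\kappa,\in,Z)$. A fixed universal $\Sigma_1$ formula lists them as $Z^{[e]}$, for $e\in H_\kappa$. Regard each $Z^{[e]}$ as a relation by taking the pairs in it. Define a relation on $H_\kappa$ by
$$E(Z)=\{((e,y),(e,x)):Z^{[e]}\text{ is well-founded and }(y,x)\in Z^{[e]}\}.$$
It is well-founded, and uniformly first-order definable from $Z$. Let $J(Z)$ be its kernel.

If $Z^{[e]}$ is well-founded, its kernel is the $e$-th section of $J(Z)$. Given $Y\in\Sigma_1(Z)$, apply this to the relation $\{((0,u),(1,u)):u\in Y\}$. It follows that both $Y$ and its complement belong to $\Sigma_1(J(Z))$.

Put
$$W_0=F,\qquad W_{n+1}=J(W_n),\qquad\mathcal X=\bigcup_n\Sigma_1(W_n).$$
This union is increasing and closed under complements, so it is closed under first-order definability. It contains a kernel for each of its well-founded relations. By Lemma 1, $(H_\kappa,\mathcal X)\models\mathrm{GBC}^-+\mathrm{ETR}$. Also $|\mathcal X|=\kappa$.

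Let $W=\{(n,u):u\in W_n\}$. Then $W\notin\mathcal X$. Otherwise $\{(n,e):(n,e)\notin W_n^{[e]}\}$ would equal some $W_m^{[d]}$, giving a contradiction at $(m,d)$.

Let $\psi$ be the following first-order sentence about a predicate $w$:

> $w\subseteq\omega\times V$, its section $w_0$ is $F$, and each $w_{n+1}$ is a kernel of $E(w_n)$.

Over $(H_\kappa,\in,F)$, its only solution is $W$.

Let $T$ be the disjoint union of the relations $E(W_n)$, viewed as a relation on $H_\kappa$. It is well-founded and first-order definable from $W$. Let $\zeta$ be the least ordinal above all $T$-ranks. Every well-order in $\mathcal X$ has a copy in $T$, so has order type at most $\zeta$.

### The forcing

For $\lambda<\kappa$ put $M_\lambda=F[\lambda]$. For $w\subseteq M_\lambda$ let
$$\mathfrak M(\lambda,w)=(M_\lambda,\in,F\cap M_\lambda,w).$$
Call $w$ a *$\lambda$-approximation* if $\mathfrak M(\lambda,w)\models\psi$. Let $T_{\lambda,w}$ be the relation that the definition of $T$ yields in this structure. Put
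$$S=\{\lambda<\kappa:T_{\lambda,w}\text{ is well-founded for every $\lambda$-approximation }w\}.$$
All subsets of $M_\lambda$ belong to $H_\kappa$, so $S\in\mathcal X$.

Let $C_0$ be the club of $\lambda<\kappa$ such that $M_\lambda$ is transitive and $\mathfrak M(\lambda,W\cap M_\lambda)\prec(H_\kappa,\in,F,W)$.

**Lemma 6.** $C_0\subseteq S$.

*Proof.* Let $\lambda\in C_0$ and let $w$ be a $\lambda$-approximation. We show by induction that $w_n=W_n\cap M_\lambda$. This is clear for $n=0$.

Suppose it holds for $n$. By elementarity, $E(w_n)$ as computed in $M_\lambda$ is the restriction of $E(W_n)$, so it is well-founded. Both $w_{n+1}$ and $W_{n+1}\cap M_\lambda$ are kernels of it, so they are equal.

Thus $w=W\cap M_\lambda$, and $T_{\lambda,w}$ is a restriction of $T$. ∎

Let $\mathbb P\in\mathcal X$ be the usual forcing to shoot a club through $S$. Its conditions are the closed bounded subsets of $\kappa$ contained in $S$, ordered by end-extension.

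By Lemma 6, the conditions with maximum in $C_0$ form a dense subset in which descending sequences of length less than $\kappa$ have lower bounds. So any condition can be extended to meet fewer than $\kappa$ dense open classes at once. Hence $\mathbb P$ is pretame. Since $|\mathcal X|=\kappa$, every condition also lies in an $\mathcal X$-generic filter.

Let $G$ be any such filter. Names in $H_\kappa$ have values in $H_\kappa$, so the extension has the form $(H_\kappa,\mathcal X[G])$. It satisfies $\mathrm{GBC}^-$, and it satisfies power set if $\kappa$ is inaccessible. It contains the club $C=\bigcup G\subseteq S$.

### A longer well-order

Define a relation $R\in\mathcal X[G]$ on the triples $(\lambda,w,a)$ such that $\lambda\in C$, $w$ is a $\lambda$-approximation and $a\in M_\lambda$. Put $(\lambda',w',a')\mathrel R(\lambda,w,a)$ iff
$$\lambda<\lambda',\qquad\mathfrak M(\lambda,w)\prec\mathfrak M(\lambda',w'),\qquad a'\mathrel{T_{\lambda',w'}}a.$$

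Suppose $\langle(\lambda_k,w^k,a_k):k<\omega\rangle$ were $R$-descending. Put $\lambda=\sup_k\lambda_k$ and $w=\bigcup_kw^k$. By the elementary chain theorem, $w$ is a $\lambda$-approximation and the $a_k$ descend in $T_{\lambda,w}$. But $\lambda\in C\subseteq S$. So $R$ is well-founded.

For $\lambda\in C\cap C_0$ and $a\in M_\lambda$, the $R$-rank of $(\lambda,W\cap M_\lambda,a)$ is at least the $T$-rank of $a$. This follows by induction along $T$. Given $a'\mathrel Ta$, choose $\lambda'\in C\cap C_0$ above $\lambda$ with $a'\in M_{\lambda'}$. Then $(\lambda',W\cap M_{\lambda'},a')$ is an $R$-predecessor of the given triple.

By Lemma 2(a), the well-order $\Lambda=R^*+1\in\mathcal X[G]$ has order type greater than $\zeta$. So it is longer than every well-order in $\mathcal X$.

### ETR fails

Suppose ETR holds in the extension. Recursively along $\Lambda\cdot\omega$, define classes $K_{n,l}$ for $n<\omega$ and $l\in\Lambda$ as follows. Write $Y_0=F$, $Y_{n+1}=\bigcup_lK_{n,l}$ and $E_n=E(Y_n)$, and put
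$$K_{n,l}=\Big\{x:\text{for every }y\mathrel{E_n}x\text{ there is }z\mathrel{E_n}y\text{ with }z\in\bigcup_{l'<l}K_{n,l'}\Big\}.$$

Assume $Y_n=W_n$. By induction on $l$, the class $K_{n,l}$ is contained in the kernel $W_{n+1}$ of $E_n$. By the same induction, it contains every member of that kernel whose $E_n$-rank is at most the position of $l$ in $\Lambda$. All $E_n$-ranks are below $\zeta$, so $Y_{n+1}=W_{n+1}$. Hence $W\in\mathcal X[G]$.

Choose a class name $\dot W\in\mathcal X$ and $p\in G$ forcing that $\dot W$ satisfies $\psi$. Since $W$ is the only solution of $\psi$, every generic filter containing $p$ interprets $\dot W$ as $W$. Every $q\le p$ lies in such a filter. Therefore
$$W=\{u:\exists q\le p\ \ q\Vdash\check u\in\dot W\}\in\mathcal X,$$
a contradiction. ∎

For $\mathrm{GBC}^-$, no large cardinal is needed: take $\kappa=\omega_1$ in $L$. For GBC the construction uses an inaccessible cardinal, and I do not claim that this hypothesis is optimal.
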